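\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dist}{\delta_\lambda}
\newcommand{\BA}{\text{BA-}\lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}
\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}

\begin{document}

\begin{frontmatter}
\title{On the Hardness of Approximate Minimization of Markov Chains:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a labelled Markov chain, an integer $k$ and a threshold $\epsilon$, is there a chain with at most $k$ states within bisimilarity distance $\epsilon$ of it? Bacci, Bacci, Larsen and Mardare proved that this problem is NP-hard for every discount factor. We give a short proof of their theorem, by a reduction from \textsc{Clique} in which every state has its own label. The analysis uses one inequality and a count of labels, and needs no information about the transitions of the approximant.
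\end{abstract}
\end{frontmatter}

\section{Introduction}

A labelled Markov chain (MC) can be minimized up to probabilistic bisimilarity~\cite{LS} in polynomial time~\cite{Baier}. Any further reduction changes its behavior, and the change can be measured by the bisimilarity distance $\dist$ of Desharnais et al.~\cite{DGJP}, where $\lambda\in(0,1]$ is a discount factor. Answering a question of Ferns et al.~\cite{FPP}, Bacci, Bacci, Larsen and Mardare~\cite{BBLM17,BBLM} showed that a closest chain with at most $k$ states always exists, that it is described by a bilinear program, and that the associated threshold problem is in PSPACE and NP-hard.

Most of the work lies in the hardness proof. It reduces from \textsc{Vertex Cover}, representing each edge by two states with the same label. An approximant may merge these states or keep both, and it may choose any transition probabilities. The proof therefore brings the approximant into a normal form, bounds a transportation problem for each edge in four cases, and ends with an exchange argument.

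We avoid these steps by giving all states different labels and letting the initial state move uniformly to all the others. Each label missing from the approximant then costs the same amount in the first step. An approximant pays no more than this only if the states whose labels it keeps form a \emph{closed} set, one that no transition leaves. For example, let the initial state move uniformly to four states arranged in two $2$-cycles. With three states we can keep the initial state and one cycle, and the distance is $\lambda/2$, the cost of two labels. With four states we cannot reach $\lambda/4$, the cost of one label, because a cycle would be cut.

This paper contains the following.
\begin{enumerate}
\item A proof of NP-hardness based on this observation (Theorem~\ref{th:hard}). It uses only the NP-hardness of \textsc{Clique} and two lemmas of a few lines each, both derived from the definition of $\dist$.
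\item Two strengthenings that need no further work: hardness holds for MCs with pairwise distinct labels, and the problem is W[1]-hard in the parameter $k$.
\item For completeness, proofs of the existence, bilinear programming and PSPACE results. These follow~\cite{BBLM} and are not used in the hardness proof.
\end{enumerate}

\paragraph*{Related Work}
The only earlier proof of the hardness theorem that we know is~\cite[Theorem~9]{BBLM}, which repairs the one in~\cite{BBLM17}. Kiefer and Tang prove hardness for two different problems: finding a small quotient of a perturbed MC~\cite{KT21}, and minimizing the distance over the strategies of a Markov decision process~\cite{KT24}.

It is known that finding a closed set of prescribed size in a digraph is hard; see Feige and Yahalom~\cite{FY} on oneway cuts and Marx~\cite{Marx} on satisfying implications with a given number of true variables. Our gadget, in which an edge forces its two heavy endpoints, is the standard one for such problems and for partially ordered knapsack~\cite{GJ}. Lemma~\ref{lem:upper} is the easy half of the coupling criterion of Chen et al.~\cite{CBW}, and Lemma~\ref{lem:lower} is a recursive form of the missing-label bound in~\cite[Lemma~8]{BBLM}. Our contribution is the link between closed sets and optimal approximants.

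\paragraph*{Synopsis}
Section~\ref{sec:mc} defines the distance. Section~\ref{sec:cba} reviews the bilinear program and can be skipped by a reader interested only in hardness. Section~\ref{sec:ba} contains the new proof, and Section~\ref{sec:end} concludes.

\section{Markov Chains and the Bisimilarity Distance}\label{sec:mc}

Fix a countably infinite set $L$ of labels. An MC $\M=(M,\tau,\ell)$ has a finite set of states $M$, a probability distribution $\tau(m)$ on $M$ for each $m\in M$, a labelling $\ell\colon M\to L$, and a designated initial state. We write $\N=(N,\theta,\alpha)$ for a second MC.

For distributions $\mu,\nu$, let $\Omega(\mu,\nu)$ be the set of their \emph{couplings}, the distributions on pairs with marginals $\mu$ and $\nu$. The \emph{cost} of a coupling $\omega$ under a function $d$ is
$\langle\omega,d\rangle=\sum_{u,v}\omega(u,v)\,d(u,v)$.

\begin{definition}[Bisimilarity Distance~\cite{DGJP,BW}]
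For $\lambda\in(0,1]$, consider the following monotone operator on the complete lattice of $[0,1]$-valued pseudometrics on the states of an MC:
\[
\Psi_\lambda(d)(m,n)=
\begin{cases}
1&\text{if }\ell(m)\neq\ell(n),\\
\lambda\min\{\langle\omega,d\rangle\mid\omega\in\Omega(\tau(m),\tau(n))\}&\text{otherwise.}
\end{cases}
\]
Its least fixed point is $\dist$. For two MCs, distances are taken in their disjoint union, and $\dist(\M,\N)$ is the distance between the initial states.
\end{definition}

To bound the distance from above, it suffices to exhibit couplings.

\begin{lemma}\label{lem:upper}
Let $d\colon M\times N\to[0,1]$. Suppose that whenever $d(m,n)<1$, we have $\ell(m)=\alpha(n)$ and $\lambda\langle\omega,d\rangle\le d(m,n)$ for some $\omega\in\Omega(\tau(m),\theta(n))$. Then $\dist\le d$ on $M\times N$.
\end{lemma}
\begin{proof}
Consider the $[0,1]$-valued pseudometrics on $M\uplus N$ that are at most $d$ on $M\times N$. Their pointwise supremum $\rho$ is one of them, and by the hypothesis so is $\Psi_\lambda(\rho)$. Hence $\Psi_\lambda(\rho)\le\rho$, and the Knaster--Tarski theorem gives $\dist\le\rho$. \qed
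\end{proof}

\section{The Closest Bounded Approximant Problem}\label{sec:cba}

Given $\M$ with initial state $m_0$ and an integer $k\ge1$, this problem asks for an MC $\N$ with at most $k$ states that minimizes $\dist(\M,\N)$. Put $N=\{n_0,\dots,n_{k-1}\}$ and consider the following version of the bilinear program of~\cite{BBLM}. All variables lie in $[0,1]$, and the indices range over $m,u\in M$, $n,v\in N$ and $l,l'\in\ell(M)$.
\begin{align}
\text{minimize}\quad&d_{m_0,n_0}\notag\\
\text{subject to}\quad
&\textstyle\lambda\sum_{u,v}c^{m,n}_{u,v}\,d_{u,v}\le d_{m,n},
&&1-a_{n,\ell(m)}\le d_{m,n},\label{eq:d}\\
&\textstyle\sum_l a_{n,l}=1,
&&a_{n,l}\,a_{n,l'}=0\quad(l\ne l'),\label{eq:a}\\
&\textstyle\sum_v c^{m,n}_{u,v}=\tau(m)(u),
&&\textstyle\sum_u c^{m,n}_{u,v}=t_{n,v}.\label{eq:c}
\end{align}

\begin{theorem}[\cite{BBLM}]\label{th:program}
A closest MC with at most $k$ states exists, and its distance from $\M$ is the optimal value of this program.
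\end{theorem}
\begin{proof}
At a feasible point, \eqref{eq:a} selects one label for each $n$, while \eqref{eq:c} makes $t$ a transition function and each $c^{m,n}$ a coupling. By \eqref{eq:d} and Lemma~\ref{lem:upper}, the resulting MC, started at $n_0$, is within distance $d_{m_0,n_0}$ of $\M$.

Conversely, take an MC with states in $N$ and initial state $n_0$. Let $t$ be its transition function, $d=\dist$, and each $c^{m,n}$ an optimal coupling. Let $a$ select the label of $n$ if it lies in $\ell(M)$, and any label of $\ell(M)$ otherwise. For each unused $n\in N$, take a self-loop, any label, any couplings, and $d_{m,n}=1$. The fixed-point equation gives \eqref{eq:d}, so this is a feasible point whose value is the distance of the MC from $\M$.

The feasible set is nonempty and compact, so the minimum is attained. \qed
\end{proof}

\section{The Bounded Approximant Threshold Problem}\label{sec:ba}

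An instance $\langle\M,k,\epsilon\rangle$ of $\BA$ consists of an MC with rational transition probabilities, an integer $k\ge1$ and a rational $\epsilon\ge0$. It is positive if some $\N$ with at most $k$ states has $\dist(\M,\N)\le\epsilon$.

\begin{theorem}[\cite{BBLM}]\label{th:pspace}
For algebraic $\lambda\in(0,1]$, the problem $\BA$ belongs to PSPACE.
\end{theorem}
\begin{proof}
If $k\ge|M|$, the instance is positive. Otherwise, by Theorem~\ref{th:program}, we need only test the feasibility of \eqref{eq:d}--\eqref{eq:c} together with $d_{m_0,n_0}\le\epsilon$, where $\lambda$ is specified by its minimal polynomial and an isolating interval. This is an existential sentence over the reals of polynomial size, and such sentences are decidable in PSPACE~\cite{Canny}. \qed
\end{proof}

For the lower bound, we measure how far each state of $\M$ is from the nearest state of the approximant.

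\begin{lemma}\label{lem:lower}
For MCs $\M$ and $\N$, let $D(m)=\min_{n\in N}\dist(m,n)$. Then, for all $m\in M$,
\[
D(m)\ \ge\ \lambda\sum_{u\in M}\tau(m)(u)\,D(u).
\]
\end{lemma}
\begin{proof}
Choose $n$ with $D(m)=\dist(m,n)$. If $\ell(m)\ne\alpha(n)$, then $D(m)=1$ and we are done. Otherwise, for some $\omega\in\Omega(\tau(m),\theta(n))$,
\[
D(m)=\lambda\sum_{u,v}\omega(u,v)\,\dist(u,v)
\ge\lambda\sum_{u,v}\omega(u,v)\,D(u)
=\lambda\sum_u\tau(m)(u)\,D(u).
\]
\qed
\end{proof}

\textsc{Clique} asks whether a simple graph has $h$ pairwise adjacent vertices. It is NP-complete~\cite{Karp}.

\begin{theorem}\label{th:hard}
For every $\lambda\in(0,1]$, the problem $\BA$ is NP-hard, even for MCs whose states have pairwise distinct labels.
\end{theorem}
\begin{proof}
Let $\langle G=(V,E),h\rangle$ be an instance of \textsc{Clique}. We assume $2\le h\le|V|$ and $\binom h2\le|E|$, since other instances are trivial. The MC $\M_G$ consists of an initial state $r$ and the states in $X=(V\times\mathbb{Z}_{h^2})\uplus E$, all with different labels. Its transitions are as follows:
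\begin{itemize}
\item $(v,i)$ moves to $(v,i+1)$, so each vertex becomes a cycle of length $h^2$;
\item an edge $\{u,v\}$ moves to $(u,0)$ and to $(v,0)$ with probability $\frac12$ each;
\item $r$ moves to a uniformly random element of $X$.
\end{itemize}
Put $p=|X|$ and $q=h^3+\binom h2\le p$, and let $\epsilon$ be any number with
\begin{equation}\label{eq:eps}
\frac{\lambda}{p}\,(p-q)\ \le\ \epsilon\ <\ \frac{\lambda}{p}\Big(p-q+\frac\lambda2\Big).
\end{equation}
We claim that $G$ has an $h$-clique if and only if some MC $\N$ with at most $q+1$ states satisfies $\dist(\M_G,\N)\le\epsilon$.

\smallskip
($\Rightarrow$) The cycles and edges of an $h$-clique form a closed set $S\subseteq X$ of size $q$. Let $\N$ consist of copies $\bar x$ of the states $x\in S\cup\{r\}$, with the same labels and transitions, except that the initial state $\bar r$ moves uniformly to the copy of $S$. Define $d(x,\bar x)=0$ for $x\in S$, $d(r,\bar r)=\lambda(p-q)/p$, and $d=1$ elsewhere.

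At $(x,\bar x)$ with $x\in S$, the diagonal coupling has cost $0$. At $(r,\bar r)$, put mass $1/p$ on each $(x,\bar x)$ and mass $1/(pq)$ on each $(y,\bar x)$, for $x\in S$ and $y\in X\setminus S$. This is a coupling of cost $(p-q)/p$. By Lemma~\ref{lem:upper}, $\dist(\M_G,\N)\le d(r,\bar r)\le\epsilon$.

\smallskip
($\Leftarrow$) Let $S$ be the set of $x\in X$ whose label occurs in $\N$. As $\epsilon<1$, the initial state of $\N$ has the label of $r$, so $|S|\le q$. Since $D=1$ on $X\setminus S$, Lemma~\ref{lem:lower} at $r$ gives
\[
\frac\lambda p\Big(p-|S|+\sum_{x\in S}D(x)\Big)\ \le\ D(r)\ \le\ \epsilon.
\]
By \eqref{eq:eps}, we obtain $(q-|S|)+\sum_{x\in S}D(x)<\lambda/2$. Hence $|S|=q$, and $D(x)<\lambda/2$ for all $x\in S$. A transition from some $x\in S$ to a state outside $S$ would have probability at least $\frac12$, and Lemma~\ref{lem:lower} at $x$ would give $D(x)\ge\lambda/2$. So $S$ is closed.

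Therefore $S$ consists of the whole cycles of some set $C\subseteq V$, together with some edges having both endpoints in $C$. From $h^2|C|\le q<h^2(h+1)$ we get $|C|\le h$. Then $S$ contains at least $q-h^3=\binom h2$ edges, so $C$ is an $h$-clique.

\smallskip
This proves the claim. If $\lambda$ is rational, we output $\langle\M_G,\,q+1,\,\lambda(p-q)/p\rangle$ and the reduction is complete.

If $\lambda$ is irrational, we only have to round the threshold. Bisection with $O(\log p)$ tests ``$\lambda\le t$?'' finds a rational $\lambda'$ with $0\le\lambda'-\lambda\le\lambda^2/(2p)$, and then $\epsilon=\lambda'(p-q)/p$ satisfies~\eqref{eq:eps}. For algebraic $\lambda$ the tests take polynomial time, so the reduction is still many-one. For arbitrary $\lambda$ the tests are themselves instances of $\BA$, which gives a polynomial-time Turing reduction. Indeed, let $\M_0$ move from its initial state to an absorbing state with another label. A one-state MC is at distance $\lambda$ from $\M_0$ if it has the initial label, and at distance $1$ otherwise. Thus $\langle\M_0,1,t\rangle$ is positive exactly when $\lambda\le t$. \qed
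\end{proof}

\begin{remark}[Irrational discount factors]
The reduction in~\cite{BBLM} uses the threshold $\lambda^2/(2|E|)$, which is rational only if $\lambda^2$ is. All such $\lambda$ are algebraic, so our reduction is many-one whenever theirs is. If thresholds may instead be written in terms of $\lambda$, both reductions are many-one for every $\lambda$, and the rounding step can be dropped.

The chain $\M_0$ also shows that $\BA$ is undecidable for noncomputable $\lambda$. So Theorem~\ref{th:pspace} needs some assumption on $\lambda$, which is left implicit in~\cite{BBLM}.
\end{remark}

\begin{remark}[Parameterized hardness]
The bound $k=h^3+\binom h2+1$ depends only on $h$, and \textsc{Clique} is W[1]-hard in the parameter $h$~\cite{DF}. The same reduction therefore shows that $\BA$ is W[1]-hard in the parameter $k$.
\end{remark}

\section{Conclusions and Future Work}\label{sec:end}

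Approximate minimization of MCs is already hard at the stage of deciding which labels to keep. This is why the proof can ignore the transition probabilities of the approximant. For the same reason, it does not bear on the question from~\cite{BBLM} of whether $\BA$ belongs to NP. Like the original reduction, ours uses an unbounded number of labels, and it would be interesting to have an equally short argument for a fixed set of labels.

\begin{thebibliography}{99}

\bibitem{BBLM17}
G.~Bacci, G.~Bacci, K.~G.~Larsen, R.~Mardare, On the metric-based approximate minimization of Markov chains, in: ICALP 2017, LIPIcs 80, 104:1--104:14.

\bibitem{BBLM}
G.~Bacci, G.~Bacci, K.~G.~Larsen, R.~Mardare, On the metric-based approximate minimization of Markov chains, J. Log. Algebr. Methods Program. 100 (2018). Statement numbers refer to arXiv:1806.00528.

\bibitem{Baier}
C.~Baier, Polynomial time algorithms for testing probabilistic bisimulation and simulation, in: CAV 1996.

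\bibitem{BW}
F.~van Breugel, J.~Worrell, Towards quantitative verification of probabilistic transition systems, in: ICALP 2001.

\bibitem{Canny}
J.~Canny, Some algebraic and geometric computations in PSPACE, in: STOC 1988.

\bibitem{CBW}
D.~Chen, F.~van Breugel, J.~Worrell, On the complexity of computing probabilistic bisimilarity, in: FoSSaCS 2012.

\bibitem{DGJP}
J.~Desharnais, V.~Gupta, R.~Jagadeesan, P.~Panangaden, Metrics for labelled Markov processes, Theoret. Comput. Sci. 318 (2004).

\bibitem{DF}
R.~G.~Downey, M.~R.~Fellows, Fixed-parameter tractability and completeness II: On completeness for W[1], Theoret. Comput. Sci. 141 (1995).

\bibitem{FY}
U.~Feige, O.~Yahalom, On the complexity of finding balanced oneway cuts, Inform. Process. Lett. 87 (2003).

\bibitem{FPP}
N.~Ferns, P.~Panangaden, D.~Precup, Metrics for finite Markov decision processes, in: UAI 2004.

\bibitem{GJ}
M.~R.~Garey, D.~S.~Johnson, Computers and Intractability, Freeman, 1979.

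\bibitem{Karp}
R.~M.~Karp, Reducibility among combinatorial problems, in: Complexity of Computer Computations, Plenum, 1972.

\bibitem{KT21}
S.~Kiefer, Q.~Tang, Approximate bisimulation minimisation, in: FSTTCS 2021. arXiv:2110.00326.

\bibitem{KT24}
S.~Kiefer, Q.~Tang, Minimising the probabilistic bisimilarity distance, in: CONCUR 2024. arXiv:2406.19830.

\bibitem{LS}
K.~G.~Larsen, A.~Skou, Bisimulation through probabilistic testing, Inform. and Comput. 94 (1991).

\bibitem{Marx}
D.~Marx, Parameterized complexity of constraint satisfaction problems, Comput. Complexity 14 (2005).

\end{thebibliography}
\end{document}
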